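\documentclass{llncs}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{a4wide}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\lp}{\mathrm{LP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\etal}{\emph{et~al.}}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\square$\doendproof}

\title{A 5/3-Approximation for Minimum-Power Strong Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider a basic energy minimization problem in wireless networks. Given an undirected graph with edge costs, every vertex must be assigned a power, and it can then transmit along each incident edge whose cost does not exceed that power. The \emph{minimum-power strong connectivity} problem asks for an assignment of least total power under which every vertex can reach every other one. The problem dates from 1989, and the best approximation ratio known for it is $1.85$ (C\u{a}linescu, 2013).

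We give a deterministic polynomial-time $5/3$-approximation algorithm. Our analysis uses a matroid intersection argument, which arranges the transmissions of an optimal solution in a tree whose edges are those of a minimum spanning tree. We also obtain the ratio $3/2$ when the minimum spanning tree has few leaves, and we lower the bound on the integrality gap of the natural linear program from $1.85$ to $7/4$.
\end{abstract}

\section{Introduction}

A station in a wireless network does not pay for its links one at a time. It chooses a transmission power, and that single choice provides all links up to the corresponding range. The oldest connectivity question in this model, due to Chen and Huang~\cite{ch}, is how to make the network strongly connected with least total power. Using a minimum spanning tree in both directions gives a $2$-approximation. This ratio stood for two decades, until C\u{a}linescu lowered it to $1.992$~\cite{c10} and then to $1.85$~\cite{c13}. To our knowledge it has remained open since then whether a better ratio is possible.

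Our approach has a parallel in the work of Hurtado \etal~\cite{rbp} on set visualization. They need a red and a blue spanning tree, where an edge used by both is paid for once. They express each requirement as spanning a matroid and pass to complements. Minimizing what is kept then becomes maximizing what is deleted, which is an intersection problem in the dual matroids. We also start from a redundant solution, the doubled tree, and maximize what can be deleted. Here too one purchase can serve twice: a transmission can take the place of one tree arc while making others unnecessary. Our problem is NP-hard, so we apply a similar matroid argument to an unknown optimal solution. We then design an algorithm that competes with the structure which the argument reveals.

\smallskip\noindent
{\bf Problem statement.} We are given a connected undirected graph $G=(V,E)$ with $n\ge 2$ vertices, $m$ edges, and nonnegative integer edge costs $c$. The triangle inequality is not assumed. An \emph{assignment} gives each vertex a nonnegative power. It provides the arc $(u,v)$ whenever $uv\in E$ and $c(uv)$ is at most the power of $u$. An assignment is \emph{feasible} if its arcs form a strongly connected digraph on $V$. We seek a feasible assignment of minimum total power, and we denote this minimum by $\opt$.

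\smallskip\noindent
{\bf Results and organization.} Section~\ref{sec:properties} recalls how to obtain a feasible assignment from a cover of a minimum spanning tree. It then uses matroid intersection to split an optimal solution into a red and a blue cover. In Section~\ref{sec:leaves} we deduce a $3/2$-approximation in $3^\ell n^{O(1)}$ time, where $\ell$ is the number of leaves of the tree. Section~\ref{sec:general} contains our main result, a deterministic polynomial-time $5/3$-approximation for all instances. In Section~\ref{sec:gap} we show that the cut relaxation has integrality gap at most $7/4$. Section~\ref{sec:extensions} discusses the distance that remains to the ratio $3/2$.

\smallskip\noindent
{\bf Related work.} Kirousis \etal~\cite{kkkp} and Clementi \etal~\cite{cps} studied geometric instances, which are solvable in polynomial time on a line and NP-hard in the plane. For two power levels, Carmi and Katz~\cite{ck} obtained a ratio below $2$, and Grimmer~\cite{grimmer} later reached $3/2$. The work closest to ours is that of C\u{a}linescu~\cite{c10,c13}. The reduction to covering a tree (Lemma~\ref{lem:cover}) is his. He solves the covering problem greedily, and his bound of $1.85$ also holds for the integrality gap of the relaxation of C\u{a}linescu and Qiao~\cite{cq}.

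In the \emph{symmetric} connectivity problem an edge can be used only if both endpoints pay for it. Althaus \etal~\cite{althaus} gave a $(5/3+\varepsilon)$-approximation for it, and Grandoni~\cite{grandoni} a $(3/2+\varepsilon)$-approximation. These results do not transfer to our problem, since the symmetric optimum can be almost twice $\opt$.

Several of our tools have a history. Theorem~\ref{thm:tree} is an application of a theorem of Lov\'asz~\cite{lovasz} on hypergraphs; we prove it using the complement step of~\cite{rbp}. Lowering costs in a forward pass and building the solution in a backward pass is the pattern of the local ratio technique~\cite{barnoy} and of the Steiner tree algorithm of Berman and Ramaiyer~\cite{br}. Our exchanges follow local search for set packing~\cite{hs,berman}, and the charging argument extends that of the locally greedy algorithm~\cite{fnw}. The search uses an objective other than the true one, as in the work of Traub and Zenklusen~\cite{tz}. Local search inside randomly shifted weight classes was used by Singer and Thiery~\cite{st}.

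\section{Properties of feasible assignments}\label{sec:properties}

A \emph{star} $S$ consists of a \emph{center} $u$ and a power $p(S)$ that equals the cost of some edge at $u$. Its arcs are the arcs $(u,v)$ with $c(uv)\le p(S)$. There are at most $2m$ stars. Costs, powers, and other weights are extended to sets by summation.

Throughout the paper we fix a minimum spanning tree $T$ of $G$ and identify it with its edge set. The \emph{span} $Q(S)$ of a star is the set of edges $e\in T$ such that some arc of $S$ joins the two components of $T-e$. Thus $Q(S)$ is the smallest subtree of $T$ that contains the endpoints of all arcs of $S$. Each edge of $T$ is a cheapest edge across its cut, so
\begin{equation}\label{eq:span}
c(e)\le p(S)\qquad\text{for all } e\in Q(S).
\end{equation}
A \emph{cover} of $X\subseteq T$ consists of a set $\cC$ of stars and a set $F\subseteq T$, such that each edge of $X$ lies in $F$ or in the span of a star of $\cC$. Its cost is $p(\cC)+c(F)$. We include a proof of the following known fact, by the orientation argument of Boesch and Tindell~\cite{bt}.

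\begin{lemma}\label{lem:cover}
A cover of $T$ of cost $\kappa$ can be turned, in polynomial time, into a feasible assignment of total power at most $c(T)+\kappa$.
\end{lemma}
\begin{proof}
Take both orientations of every edge of $T$ and add, as separate copies, the arcs of the stars in $\cC$. This digraph is strongly connected. We show that for each edge $uv\in T\setminus F$ in turn, one of its two tree arcs can be deleted without losing this property.

Let $D$ be the current digraph without these two arcs. If $u$ reaches $v$ in $D$ we delete $(u,v)$, and otherwise, if $v$ reaches $u$, we delete $(v,u)$. Suppose that neither holds. Let $R_u$ and $R_v$ be the sets reachable in $D$ from $u$ and from $v$. By strong connectivity they cover $V$, and every vertex reaches $u$ or $v$ in $D$. A vertex in both sets would therefore give a path from one of $u,v$ to the other. So the two sets partition $V$, and no arc of $D$ joins them. But $D$ has an arc for each tree edge other than $uv$, and a star arc across the cut of $uv$. Hence $D$ is weakly connected, a contradiction.

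The remaining tree arcs cost $c(T)+c(F)$. Giving each vertex the largest cost of an arc leaving it yields total power at most $c(T)+c(F)+p(\cC)$.
\end{proof}

We view an optimal assignment as a set $\cO$ of $n$ stars, one centered at each vertex.

\begin{lemma}\label{lem:hall}
For every nonempty $F\subseteq T$, at least $|F|+1$ stars of $\cO$ have a span that meets $F$.
\end{lemma}
\begin{proof}
Each of the $|F|+1$ components of $T-F$ is left by an arc of a star of $\cO$ centered in it. The tree path between the ends of that arc lies in the span of the star and contains an edge of $F$.
\end{proof}

We now choose pairs $(e,S)$ with $e\in Q(S)$ subject to two requirements: they must connect all the stars, and they must serve every tree edge twice. Each requirement alone takes $2(n-1)$ pairs. It turns out that the two can share all of them.

\begin{theorem}\label{thm:tree}
Each edge $e\in T$ can be assigned two stars of $\cO$ whose spans contain $e$, in such a way that these $n-1$ pairs of stars form a tree on $\cO$.
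\end{theorem}
\begin{proof}
Let $H$ be the bipartite graph with node set $T\cup\cO$ and edge set $I=\{(e,S)\mid e\in Q(S)\}$. By Lemma~\ref{lem:hall}, every $e\in T$ has degree at least two in $H$, and every component of $H$ has more nodes in $\cO$ than in $T$. Since $|\cO|=|T|+1$, the graph $H$ is connected.

Let $r_1$ be the rank function of the graphic matroid of $H$. Let $r_2$ be that of the partition matroid on $I$ which allows two pairs for each $e\in T$. Both matroids have rank $\rho=2(n-1)$. As in~\cite{rbp}, a set spans both matroids exactly when its complement is independent in both duals. The dual rank functions are $r_j^*(Y)=|Y|-\rho+r_j(I\setminus Y)$. By the matroid intersection theorem~\cite[Chapter~41]{schrijver}, the largest set that is independent in both duals has size
\begin{equation}\label{eq:minmax}
\min_{Y\subseteq I}\bigl(r_1^*(Y)+r_2^*(I\setminus Y)\bigr)
=|I|-2\rho+\min_{Y\subseteq I}\bigl(r_1(I\setminus Y)+r_2(Y)\bigr).
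\end{equation}

Fix $Y$, and let $F_0$, $F_1$, and $F_2$ consist of the edges of $T$ that occur in zero, one, and at least two pairs of $Y$. Then $r_2(Y)=|F_1|+2|F_2|$. Consider the subgraph of $H$ formed by all pairs at $F_0$. A component of it with $f$ nodes in $F_0$ has at least $f+1$ nodes in $\cO$, by Lemma~\ref{lem:hall}. So this subgraph has rank at least $2|F_0|$. Each $e\in F_1$ occurs in a pair outside $Y$, and adding one such pair for each $e$ raises the rank by $|F_1|$. Therefore
\[
r_1(I\setminus Y)+r_2(Y)\ge 2|F_0|+2|F_1|+2|F_2|=\rho .
\]
By~\eqref{eq:minmax}, some set of at most $\rho$ pairs spans both matroids, and so it is a base of both. It is a spanning tree of $H$ in which every $e\in T$ has degree two. Suppressing these nodes gives the required tree.
\end{proof}

Coloring this tree properly with two colors gives the first of two consequences.

\begin{corollary}\label{cor:redblue}
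The stars of $\cO$ can be colored red and blue so that each color class covers $T$. In particular, $T$ has a cover by stars of cost at most $\opt/2$.
\end{corollary}

For the second, root the tree at a star $S_0$ of largest power. Let $e(S)\in T$ be the edge that joins $S\neq S_0$ to its parent, and let $K(S)\subseteq T$ be the set of edges that join $S$ to its children.

\begin{corollary}\label{cor:rooted}
The map $S\mapsto e(S)$ is a bijection from $\cO\setminus\{S_0\}$ to $T$, and the sets $K(S)\subseteq Q(S)$, for $S\in\cO$, partition $T$. Moreover $e(S)\in Q(S)\setminus K(S)$, and hence $c(T)\le\opt-p(S_0)$ by~\eqref{eq:span}.
\end{corollary}

Corollary~\ref{cor:rooted} can also be derived from Lemma~\ref{lem:hall} by Hall's theorem, whereas Corollary~\ref{cor:redblue} relies on the tree.

\section{Trees with few leaves}\label{sec:leaves}

By Corollary~\ref{cor:redblue}, we obtain the ratio $3/2$ whenever we can find a cheapest cover. For trees with few leaves this can be done by a reduction to Steiner trees, in the manner of Basavaraju \etal~\cite{basavaraju}.

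\begin{theorem}\label{thm:leaves}
If $T$ has $\ell$ leaves, then a feasible assignment of total power at most $\frac32\opt$ can be computed in $3^\ell n^{O(1)}$ time.
\end{theorem}
\begin{proof}
Form a graph with a node of weight $0$ for each vertex of $V$ and a node of weight $p(S)$ for each star $S$. Join $S$ to all vertices of the subtree $Q(S)$. If a set of stars covers $T$, then together with $V$ it induces a connected subgraph. If it misses an edge $e$, then no path of that subgraph joins the two sides of $T-e$, each of which contains a leaf of $T$. A cheapest cover by stars is thus given by a minimum node-weighted Steiner tree for the $\ell$ leaves. The Dreyfus--Wagner dynamic program~\cite{dw} finds one in the stated time. By Lemma~\ref{lem:cover} and the two corollaries, the resulting power is at most $c(T)+\opt/2\le\frac32\opt$.
\end{proof}

\section{General-case algorithm}\label{sec:general}

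The cover $F=T$ costs $c(T)$ and corresponds to the doubled tree. We now maximize the \emph{gain} over this cover. Each edge of $T$ carries a \emph{price}, initially its cost, which is an amount that we save if a star chosen later covers it.

To see where $5/3$ comes from, ignore the root, and suppose that $p(S)=c(e(S))$ for all $S\in\cO$ and that the edges of $K(S)$ are cheaper than $e(S)$. Scan $T$ from cheap to expensive. Replace each edge by a star of equal cost that spans it and collects the largest price from earlier edges. A unit of gain lowers the prices by at most two units, one on the collected edges and one on the replaced edge. The price left on $K(S)$ is at most the gain made at $e(S)$, since $S$ was a candidate there. So the total gain is at least $c(T)/3$. In general the edges of $K(S)$ need not come before $e(S)$. We therefore treat edges of similar cost together, by local search.

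Let $c_{\max}$ be the largest cost in $T$. We assume $c_{\max}>0$, since otherwise the doubled tree is optimal, and we set $\delta=c_{\max}/n$.

\subsection{Prices and bundles}

Fix an offset $\beta>0$. An edge has \emph{class} $i\in\mathbb{Z}$ if its cost lies in $(\beta2^{i-1},\beta2^i]$, and a star has class $i$ if its power does. Edges and stars of value zero have no class. The algorithm has one \emph{phase} for each class that contains a star, in increasing order. Prices change only at the end of a phase.

Consider the phase of class $i$, and let $\pi$ denote the current prices. An \emph{anchored star} is a pair $(S,a)$, where $S$ is a star of class $i$. Its \emph{anchor} $a$ is either an edge of class $i$ in $Q(S)$ or a dummy symbol $\bot$, with $c(\bot)=0$. Its \emph{excess} is
\[
x(S,a)=p(S)-c(a),
\]
which is nonnegative by~\eqref{eq:span}. A \emph{bundle} $B=(S,a,Z)$ is an anchored star together with a set $Z\subseteq Q(S)\setminus\{a\}$. Its set of \emph{members} is $M(B)=(Z\cup\{a\})\setminus\{\bot\}$. Its \emph{gain} and its \emph{score} are
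\[
g(B)=\pi(Z)-x(S,a)\qquad\text{and}\qquad w(B)=\pi(Z)-2x(S,a).
\]
Note that $w(B)\le g(B)$. A \emph{packing} is a set of bundles of positive score whose member sets are disjoint. The same star may occur in several bundles.

The phase computes a packing $\cP$ and replaces $\pi$ by the prices
\[
\pi'(e)=
\begin{cases}
0 & \text{if $e\in Z$ for some $(S,a,Z)\in\cP$,}\\
\max\{0,\,c(e)-g(B)\} & \text{if $e$ is the anchor of some $B\in\cP$,}\\
\pi(e) & \text{otherwise.}
\end{cases}
\]
By~\eqref{eq:span}, earlier phases did not touch the edges of class $i$, so $\pi(e)=c(e)$ for these edges. Hence prices never increase, and every bundle $B=(S,a,Z)$ satisfies $\pi(M(B))=p(S)+g(B)$. The total price drops by
\begin{equation}\label{eq:drop}
\pi(T)-\pi'(T)=\sum_{B\in\cP}\Delta(B),\qquad\text{where }\ \Delta(B)=\pi(Z)+\min\{g(B),c(a)\}.
\end{equation}
The next lemma shows that all gains can be realized together, however the packings are chosen.

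\begin{lemma}\label{lem:unwind}
After any number of phases, let $\Gamma$ be the total gain of the packings so far and let $\pi$ be the current prices. For every $X\subseteq T$ we can compute in polynomial time a cover of $X$ of cost at most $c(T)-\Gamma-\pi(T\setminus X)$.
\end{lemma}
\begin{proof}
Before the first phase we take $F=X$. Suppose that the claim holds for $\Gamma$ and $\pi$, and that the next phase produces $\cP$ and $\pi'$. For every bundle $B=(S,a,Z)\in\cP$ with $\pi(M(B)\cap X)>p(S)$, buy $S$. Remove the members of these bundles from $X$ and cover the rest by induction. In terms of the original $X$, the cost is at most
\[
c(T)-\Gamma-\pi(T\setminus X)-\sum_{B\in\cP}\max\{0,\,\pi(M(B)\cap X)-p(S)\}.
\]
Since $\pi'=\pi$ outside the bundles, it suffices to show for each $B$, with $M=M(B)$, that
\[
\pi(M\setminus X)+\max\{0,\,\pi(M\cap X)-p(S)\}\ \ge\ g(B)+\pi'(M\setminus X).
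\]
As $\pi(M)=p(S)+g(B)$, the left side equals $\max\{\pi(M\setminus X),g(B)\}$. This settles the case $\pi'(M\setminus X)=0$. Otherwise the anchor $a$ lies in $M\setminus X$, and the right side equals $c(a)=\pi(a)\le\pi(M\setminus X)$.
\end{proof}

\subsection{Computing a packing}

Consider a list of at most six anchored stars in which no edge is used twice as an anchor. Let $A\subseteq T$ be the set of their anchors other than $\bot$. Let $W$ be the union of their spans with $A$ removed, and let $x$ be the sum of their excesses. We \emph{insert} the list into a packing as follows.

\medskip\noindent
{\bf Step 1:} Remove the edges of $A$ from every old bundle $B$. A bundle that loses its anchor receives the anchor $\bot$. Call the result $B-A$.\\
{\bf Step 2:} Delete $B-A$ if $w(B-A)\le\pi(M(B)\cap W)$.\\
{\bf Step 3:} Give each edge of $W$ that is in no surviving bundle to the first star of the list that spans it. This turns the list into bundles. Add those of positive score.
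\medskip

The result is again a packing. A phase starts with the empty packing, and performs insertions as long as one of them raises the total score by more than $\delta$. For the next two lemmas, let $\cP$ be the final packing of a phase, and let $\pi$ and $\pi'$ be the prices before and after it.

\begin{lemma}\label{lem:exchange}
The following hold for every list as above.
\begin{enumerate}
\item[(a)] If no edge of $A$ is a member of a bundle of $\cP$, then $\pi'(W)\le 2x+\delta$.
\item[(b)] If $A\subseteq M(B)$ for some $B\in\cP$, then
\[
\pi'(W\setminus M(B))+\max\{w(B-A),\,\pi(M(B)\cap W)\}\ \le\ w(B)+2x+\delta .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W_0$ be the set of edges of $W$ that are in no bundle of $\cP$. Inserting the list raises the score by at least
\[
\pi(W_0)-2x+\sum_{B'\in\cP}\Bigl(\max\{w(B'-A),\,\pi(M(B')\cap W)\}-w(B')\Bigr),
\]
so this quantity is at most $\delta$. We have $\pi(W_0)=\pi'(W_0)$. It remains to check that the term of a bundle $B'$ with no member in $A$ is at least $\pi'(M(B')\cap W)$. The term is nonnegative, since $B'-A=B'$. If $\pi'(M(B')\cap W)>0$, then the anchor $a$ of $B'$ lies in $W$, and
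\[
\pi'(M(B')\cap W)=c(a)-g(B')\le\pi(M(B')\cap W)-w(B').
\]
Both statements follow.
\end{proof}

\subsection{The approximation ratio}

We test each packing against the optimal stars of its class. For $S\in\cO$, let $a(S)=e(S)$ if $S\ne S_0$ and $e(S)$ has positive cost and the same class as $S$. Otherwise let $a(S)=\bot$. By Corollary~\ref{cor:rooted}, no edge is used twice in this way. Write $x(S)=p(S)-c(a(S))$, and let $\cO_i$ be the set of stars of $\cO$ of class $i$.

\begin{lemma}\label{lem:phase}
In the phase of class $i$, put $h(S)=\pi'(K(S))-2x(S)$ for $S\in\cO_i$. Then
\[
h(\cO_i)+\pi(T)-\pi'(T)\ \le\ 3g(\cP)+\delta\,|\cO_i| .
\]
\end{lemma}
\begin{proof}
In all lists below, a star $S\in\cO_i$ has the anchor $a(S)$. If $a(S)$ is $\bot$ or is in no bundle of $\cP$, then Lemma~\ref{lem:exchange}(a) for $S$ alone gives $h(S)\le\delta$, because $K(S)\subseteq W$.

Now fix $B=(S_B,a,Z)\in\cP$, and let $\cA=\{S\in\cO_i\mid a(S)\in M(B)\}$. By~\eqref{eq:drop}, it suffices to prove that
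\begin{equation}\label{eq:bundle}
h(\cA)+\Delta(B)\le 3g(B)+\delta|\cA| .
\end{equation}
Recall that the anchor is the only member of $B$ on which $\pi'$ can be positive. There are two cases.

\begin{description}
\item[The bundle is large: $\pi(Z)\ge 3p(S_B)$.]
Here $g(B)\ge c(a)$, so $\pi'$ vanishes on $M(B)$. Lemma~\ref{lem:exchange}(b) for a single star $S\in\cA$ gives
\[
h(S)\le w(B)-w(B-\{a(S)\})+\delta .
\]
The difference of scores is $\pi(a(S))$ if $a(S)\in Z$, and it is $2c(a)$ if $a(S)=a$. Thus $h(\cA)\le\pi(Z)+2c(a)+\delta|\cA|$. Also $\Delta(B)=\pi(Z)+c(a)$. Now~\eqref{eq:bundle} follows from
\[
2\pi(Z)+3c(a)\le 3\pi(Z)-3p(S_B)+3c(a)=3g(B).
\]

\item[The bundle is small: $\pi(Z)<3p(S_B)$.]
Since $w(B)+\Delta(B)\le w(B)+\pi(Z)+g(B)=3g(B)$, it is enough to show that
\begin{equation}\label{eq:small}
h(\cA)\le w(B)+\delta|\cA| .
\end{equation}
This is clear if $\cA$ is empty. Every edge of class $i$ has price more than $p(S_B)/2$. So $Z$ contains at most five such edges, and $|\cA|\le6$. Hence Lemma~\ref{lem:exchange}(b) applies to every nonempty $\cA'\subseteq\cA$. Let $K'$ be the union of the disjoint sets $K(S)$ for $S\in\cA'$. Then $K'\setminus M(B)\subseteq W\setminus M(B)$, and we obtain
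\begin{equation}\label{eq:test}
h(\cA')\le w(B)+\delta+\pi'(K'\cap M(B))-\pi(M(B)\cap W).
\end{equation}
If $\pi'(K'\cap M(B))=0$ for $\cA'=\cA$, this proves~\eqref{eq:small}.

Otherwise $\pi'(a)=c(a)-g(B)$, and $a\in K(S')$ for some $S'\in\cA$. Let $\cA_1$ consist of the stars $S\in\cA$ with $a(S)\ne a$. It contains $S'$, since $a(S')\notin K(S')$. For $\cA'=\cA_1$ we thus have $a\in W$, and~\eqref{eq:test} gives
\[
h(\cA_1)\le w(B)+\delta+(c(a)-g(B))-c(a)\le\delta .
\]
If $\cA_1=\cA$ we are done. If not, $\cA$ has exactly one further star $S''$, and $a(S'')=a$. Then $a\notin K(S'')$, so~\eqref{eq:test} for $S''$ alone gives $h(S'')\le w(B)+\delta$. Adding the two bounds proves~\eqref{eq:small}, because $|\cA|\ge2$.
\end{description}
So~\eqref{eq:bundle} holds in both cases.
\end{proof}

It remains to choose the offset. Let $L$ be the total cost of the edges $e(S)$ for which $a(S)=\bot$. By Corollary~\ref{cor:rooted},
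\begin{equation}\label{eq:excess}
\sum_{S\in\cO}x(S)=\opt-c(T)+L .
\end{equation}

\begin{lemma}\label{lem:offset}
For some offset $\beta$ that equals the cost of an edge of $G$, we have $\frac23L\le\opt-p(S_0)-c(T)$.
\end{lemma}
\begin{proof}
First choose $\log_2\beta$ uniformly from $[0,1)$. Two numbers $0<s\le t$ then fall in different classes with probability at most $\log_2(t/s)\le (t-s)/(s\ln2)$. Apply this to $s=c(e(S))$ and $t=p(S)$, noting that edges of cost zero contribute nothing to $L$. We get
\[
\mathbb{E}[L]\le\frac1{\ln2}\sum_{S\in\cO\setminus\{S_0\}}\bigl(p(S)-c(e(S))\bigr)=\frac{\opt-p(S_0)-c(T)}{\ln2}.
\]
Since $\ln 2>2/3$, some $\beta$ satisfies the claimed inequality. Decrease it until an edge cost equals $\beta2^j$ for some integer $j$. This changes no class, as every power of a star is an edge cost. Replacing $\beta$ by $\beta2^j$ then only renumbers the classes.
\end{proof}

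\begin{theorem}\label{thm:main}
A feasible assignment of total power at most $\frac53\opt$ can be computed deterministically in polynomial time.
\end{theorem}
\begin{proof}
We try every positive edge cost as the offset. For each one we run all phases, apply Lemma~\ref{lem:unwind} with $X=T$, and then apply Lemma~\ref{lem:cover}. This gives an assignment of total power at most $2c(T)-\Gamma$, where $\Gamma$ is the total gain. We return the best assignment found.

Take the offset of Lemma~\ref{lem:offset}, and let $\pi^*$ be the final prices. We sum the inequality of Lemma~\ref{lem:phase} over all phases. The drops in price add up to $c(T)-\pi^*(T)$. Prices never increase and the sets $K(S)$ partition $T$, so the terms $\pi'(K(S))$ add up to at least $\pi^*(T)$. Stars of power zero occur in no phase, but for them $\pi^*(K(S))=x(S)=0$ by~\eqref{eq:span}. Using~\eqref{eq:excess} we obtain
\[
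c(T)-2\bigl(\opt-c(T)+L\bigr)\le3\Gamma+n\delta .
\]
Together with Lemma~\ref{lem:offset}, this gives
\[
2c(T)-\Gamma\ \le\ c(T)+\tfrac23\opt+\tfrac23L+\tfrac13n\delta\ \le\ \tfrac53\opt-p(S_0)+\tfrac13c_{\max}.
\]
Every edge of $T$ lies in the span of a star of $\cO$, and $S_0$ has the largest power. So $p(S_0)\ge c_{\max}$, and the ratio follows.

For the running time, there are at most $m$ offsets and at most $m$ phases for each. The score of a packing lies between $0$ and $c(T)\le n^2\delta$, so a phase performs at most $n^2$ insertions. Each is found by trying $O((mn)^6)$ lists. All prices are integers between $0$ and $c_{\max}$.
\end{proof}

\section{Integrality gap}\label{sec:gap}

The cut relaxation~\cite{cq,c13} has a variable $y_S\ge0$ for each star. It minimizes $\sum_Sp(S)y_S$ subject to one constraint for each nonempty proper subset $U$ of $V$: the stars with an arc leaving $U$ must have total value at least $1$. Let $\lp$ be its optimum. The proof of Lemma~\ref{lem:phase} inserts several stars at once and needs their sets $K(S)$ to be disjoint, so it does not apply to fractional solutions. Inserting one star at a time still improves on the bound of $1.85$.

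\begin{theorem}\label{thm:gap}
$\opt\le\frac74\lp$.
\end{theorem}
\begin{proof}
Let $y$ be optimal. The proof of Lemma~\ref{lem:hall} shows that the stars whose spans meet a nonempty $F\subseteq T$ have total value at least $|F|+1$. By the max-flow min-cut theorem there are therefore numbers $z(S,e)\ge0$, for $e\in Q(S)$, with $\sum_Sz(S,e)=1$ for each $e\in T$ and $\sum_ez(S,e)\le y_S$ for each $S$. Put $z(S,\bot)=y_S-\sum_ez(S,e)$. Then
\begin{equation}\label{eq:lpexcess}
0\le\sum_{S,b}z(S,b)\,x(S,b)=\lp-c(T).
\end{equation}

We use a single phase with $\pi=c$ and without classes, so every star is allowed and every edge of its span may be its anchor. We change the score to $w(B)=c(Z)-3x(S,a)$ and take a packing $\cP$ of maximum total score. Equation~\eqref{eq:drop} and Lemma~\ref{lem:unwind} remain valid. We still have $w\le g$, so the proof of Lemma~\ref{lem:exchange} applies with $3x$ in place of $2x$ and with $\delta=0$.

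Let $\lambda(b)=w(B)$ if the edge $b$ is the anchor of a bundle $B\in\cP$, and let $\lambda(b)=c(b)$ if $b$ is another member of a bundle. For all other edges, and for $\bot$, let $\lambda(b)=0$. We claim that every anchored star $(S,b)$, with $W=Q(S)\setminus\{b\}$, satisfies
\begin{equation}\label{eq:single}
\pi'(W)\le3x(S,b)+\lambda(b).
\end{equation}
If $b$ is $\bot$ or is in no bundle, this is Lemma~\ref{lem:exchange}(a). If $b$ is the anchor of $B$, then $\pi'(M(B)\cap W)=0$, and the claim follows from part~(b). Finally, let $b\in Z$ for some $B=(S_B,a,Z)\in\cP$. By part~(b) it suffices that
\[
\max\{w(B)-c(b),\,c(M(B)\cap W)\}\ge w(B)-c(b)+\pi'(M(B)\cap W).
\]
This is clear if the last term is zero. Otherwise $a\in W$, and $c(M(B)\cap W)\ge c(a)=g(B)+\pi'(a)\ge w(B)+\pi'(a)$.

Multiply~\eqref{eq:single} by $z(S,b)$ and sum. On the left, $\pi'(e)$ gets the coefficient $\sum_{S:\,e\in Q(S)}(y_S-z(S,e))\ge2-1$. By~\eqref{eq:lpexcess},
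\[
\pi'(T)\le3\bigl(\lp-c(T)\bigr)+\sum_{B\in\cP}\bigl(w(B)+c(Z)\bigr).
\]
By~\eqref{eq:drop} we also have $\pi'(T)\ge c(T)-\sum_{B\in\cP}(c(Z)+g(B))$. Since $w(B)+2c(Z)+g(B)=4g(B)$, it follows that $4g(\cP)\ge4c(T)-3\lp$. Lemmas~\ref{lem:cover} and~\ref{lem:unwind} and~\eqref{eq:lpexcess} now give $\opt\le2c(T)-g(\cP)\le c(T)+\frac34\lp\le\frac74\lp$.
\end{proof}

\section{Extensions and Future Work}\label{sec:extensions}

{\bf Towards $3/2$.} Corollary~\ref{cor:redblue} shows that a cover of cost $\opt/2$ always exists, but we do not know how to reach the ratio $3/2$ in polynomial time. That ratio is a natural target. Given any weighted graph, replace each vertex by a clique of cost zero that has one vertex for each incident edge. Every arc of positive cost is then paid for separately. By Robbins' orientation theorem (see~\cite{bt}), $\opt$ becomes the minimum cost of a $2$-edge-connected spanning multi-subgraph. For this special case Christofides' algorithm gives $3/2$, and the first improvement came only with the recent progress on the traveling salesman problem~\cite{kko}.

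\smallskip\noindent
{\bf Smaller exchanges.} Our algorithm tries lists of six stars, and its running time is accordingly high. It would be useful to know whether lists of two stars suffice for the ratio $5/3$. We also leave open whether the integrality gap of the cut relaxation is at most $5/3$.

\end{document}
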